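# From Simplicial Hyperelasticity to Nonlinear Elasticity and Brittle Fracture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the vanishing-horizon limit of the simplicial energies of Evgrafov and Pedregal, with or without a cap on the energy that one simplex can store. For every admissible isotropic kernel and every polyconvex stored energy $W$ of $p$-growth, the full-dimensional model Γ-converges to hyperelasticity with the same $W$. The cap adds Griffith's fracture energy, with an explicit toughness. The mechanism is a cancellation of facets between mirror-image simplices, which makes all minors exact null Lagrangians. Cancellation of facets is also necessary.

For nonsingular kernels we obtain a cell formula for arbitrary densities and any number of neighbours. It implies that a frame-indifferent model can resist compression only if its simplices have full dimension.

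In the plane, isotropic kernels always produce the quasiconvex envelope. In three dimensions this is false. For kernels concentrated near the regular tetrahedron, or near almost any other tetrahedron, some quasiconvex density with sufficiently many target dimensions is strictly lowered in the limit.

## 1. Introduction and motivation

Peridynamics [25] replaces derivatives by finite differences, so that one energy can describe both elastic response and cracks. Such a model should return to classical mechanics when its interaction range, the horizon, tends to zero. At finite strain, pair interactions do not recover the standard hyperelastic laws [6, 23]. Continuum-kinematics-inspired peridynamics (CPD) [21] enriches them with interactions through areas and volumes.

Building on [24], Evgrafov and Pedregal [16] unified these models as *simplicial hyperelasticity* and proved existence of minimizers at a fixed horizon. They left open the vanishing-horizon limit, and asked which local energies it produces for each number of interacting neighbours. These questions are the subject of this paper.

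Let $N\ge2$, $1\le m\le N$, and let $\Omega\subset\mathbb R^N$ be a bounded connected Lipschitz domain. For $H=[h_1,\dots,h_m]\in\mathbb R^{N\times m}$ of rank $m$, put $h_0=0$ and $P_H=HH^\dagger$, where $H^\dagger$ is the Moore–Penrose inverse. The simplicial gradient of $y:\Omega\to\mathbb R^d$ is
$$Dy(x;H)=[\,y(x+h_1)-y(x),\dots,y(x+h_m)-y(x)\,]\,H^\dagger .$$
Given a measure $\rho$ on edge matrices, a density $\Psi$, and $\kappa\in(0,\infty]$, we study
$$E_\delta(y)=\int_\Omega\int_{\mathcal H_\delta(x)}\min\Big\{\Psi\big(H,Dy(x;\delta H)\big),\frac\kappa\delta\Big\}\,d\rho(H)\,dx, \tag{1}$$
where $\mathcal H_\delta(x)=\{H:x+\delta h_i\in\Omega\text{ for all }i\}$. For $\kappa=\infty$ this is the homogeneous model of [16] with a horizon of order $\delta$. For finite $\kappa$, simplices can break.

Taylor expansion gives the limit of (1) for a fixed smooth map. A variational limit must also account for maps oscillating at or below the scale $\delta$. The simplices overlap, and their affine interpolants are not pieces of one Sobolev map, so quasiconvexity gives no evident lower bound. We obtain three groups of results.

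First, let $m=N$, let $\rho$ be an isotropic probability kernel, and let $\Psi=W(F)$ be polyconvex with $p$-growth. We prove (Theorem 5.1) that
$$\Gamma\text{-}\lim_{\delta\to0}E_\delta(y)=\int_\Omega W(\nabla y)\,dx+G_c\,\mathcal H^{N-1}(J_y).$$
Here $J_y$ is the jump set, and $G_c$ is $\kappa$ times the mean width of the simplices. For $\kappa=\infty$ there are no jumps. We also characterize the nonsingular kernels that recover all polyconvex energies (Theorem 5.4).

Second, we identify the limit for arbitrary densities and every $m$ by a cell formula, for nonsingular kernels (Theorem 4.6). When $m<N=d$, frame indifference forces the limit to offer no resistance to compression (Proposition 5.5).

Third, we examine what survives without polyconvexity. The limit density is the quasiconvex envelope for all isotropic kernels in the plane, and for an explicit class of kernels in every dimension (Theorem 6.1). For general isotropic kernels in $\mathbb R^3$ it is not (Theorem 6.2).

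Section 2 reviews earlier work. Section 3 constructs the null Lagrangians, and Section 4 proves the general convergence theorem. Sections 5 and 6 treat polyconvex and non-polyconvex densities, and Section 7 lists what remains open.

## 2. Relation to existing localization results

**Pair interactions.** Elastic limits of double integrals are studied in [7, 1, 23]. Mengesha and Scott [23] showed that, for a class of frame-indifferent bond potentials, the limit density vanishes whenever $F^\top F\le I$. Fracture limits begin with Gobbino's theorem [20]. See [22, 2] for linearized elasticity and [9] for an integral representation covering general pair interactions. In Theorem 5.1, by contrast, an arbitrary polyconvex bulk density is prescribed and recovered.

**Nonlocal gradients.** If the differences are averaged before $W$ is applied, quasiconvex elastic energies are recovered [12]. The averaged gradient is the true gradient of a convolution. The simplicial gradient has no such representation.

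**Lattices.** Energies built on a fixed triangulation recover quasiconvex densities; see Braun and Schmidt [8] and, with fracture, Focardi and Gelli [17]. Theorem 6.1 adapts this idea. The use of discrete null Lagrangians to justify the Cauchy–Born rule goes back to [19, 10].

An isotropic kernel comes with no triangulation. Theorem 6.2 shows that it cannot in general be decomposed into triangulations either, since it would then recover quasiconvex densities too. Our substitute is the reflection argument behind Thurston's smearing of simplices [26, Chapter 6]. The lower bound also uses the blow-up method [18] and Lipschitz truncation as in [3].

## 3. Simplicial null Lagrangians

### 3.1 Standing assumptions

**Kernels and densities.** Fix $1<p<\infty$. A *kernel* is a finite Borel measure $\rho$ on the matrices of rank $m$, with bounded support, such that
$$\int|H|^p|H^\dagger|^p\,d\rho<\infty,\qquad \rho\ge c\,\mathcal L^{Nm}\ \text{ on some ball, for some }c>0. \tag{2}$$
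It is *nonsingular* if $\int|H^\dagger|^p d\rho<\infty$. It is *isotropic* if it is invariant under $H\mapsto QH$ for all $Q\in O(N)$.

Every weight depending only on $H^\top H$ is isotropic. In the coordinates $H=rS$, $|S|=1$, of [16], condition (2) holds for the radial measure $r^{a-1}dr$ on $(0,1)$ and the shape weight $\det(S^\top S)^b$, whenever $a>0$ and $2b\ge p$.

The density $\Psi\ge0$ is Borel, continuous in $F$, and satisfies
$$c|FH|^p-C\le\Psi(H,F)\le C(1+|F|^p). \tag{3}$$
When we write $\Psi=W$, we mean that $W\ge0$ is continuous and $c|F|^p-C\le W(F)\le C(1+|F|^p)$. A function is *polyconvex* if it is a convex function of the vector $\mathbf M(F)$ of all minors [5].

**Local energies.** We use the space $GSBV^p(\Omega;\mathbb R^d)$ of [4] and [14, Section 2]. Its elements have an approximate gradient $\nabla y\in L^p$ and a jump set $J_y$ of finite $\mathcal H^{N-1}$ measure, with normal $\nu_y$ and traces $y^\pm$. On this space define
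$$\mathcal G_V(y)=\int_\Omega V(\nabla y)\,dx+\kappa\int_{J_y}\varphi(\nu_y)\,d\mathcal H^{N-1},\qquad \varphi(\nu)=\int\max_{0\le i,k\le m}(h_i-h_k)\cdot\nu\,d\rho .$$
For $\kappa=\infty$ the domain is $W^{1,p}(\Omega;\mathbb R^d)$ and the surface term is absent. Outside its domain, $\mathcal G_V=+\infty$. All Γ-limits refer to convergence in measure.

**The cell formula.** Periodic means $L\mathbb Z^N$-periodic for some $L>0$, and $\langle\cdot\rangle$ is the mean over a period. Set
$$\Psi_u(F)=\Big\langle\int\Psi\big(H,FP_H+Du(\cdot\,;H)\big)\,d\rho\Big\rangle,\qquad \Psi_{\rm hom}(F)=\inf_{u\text{ smooth, periodic}}\Psi_u(F).$$
The choice $u=0$ gives the Cauchy–Born density
$$\overline\Psi(F)=\int\Psi(H,FP_H)\,d\rho .$$
For smooth $u$ we have $|Du|\le C|H||H^\dagger|$, so $\Psi_u$ is continuous. Hence $\Psi_{\rm hom}$ is upper semicontinuous and $0\le\Psi_{\rm hom}\le\overline\Psi$. If $\rho$ is nonsingular, mollification and dominated convergence give $\Psi_{\rm hom}\le\Psi_u$ for every bounded measurable periodic $u$.

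### 3.2 Cancellation of facets

**Definition 3.1 (Balanced measures).** Let $\sigma$ be a probability measure on $GL(m)$ with bounded support and $\int|\det H|^{-1}d\sigma<\infty$. Define a signed Radon measure $\beta_\sigma$ on $(\mathbb R^m)^m$ by
$$\int f\,d\beta_\sigma=\sum_\pi\operatorname{sgn}\pi\int\!\!\int_{\mathbb R^m}f(x+h_{\pi(1)},\dots,x+h_{\pi(m)})\,dx\,\frac{d\sigma(H)}{\det H},$$
where $\pi$ runs over the permutations of $\{0,\dots,m\}$. We call $\sigma$ *balanced* if $\beta_\sigma=0$.

Geometrically, each facet is used equally often from its two sides, when simplices are counted with weight inversely proportional to their volume. The Leibniz formula gives, for $u=(u^1,\dots,u^m)$,
$$\det Du(x;H)=\frac1{\det H}\sum_\pi\operatorname{sgn}\pi\prod_{k=1}^m u^k(x+h_{\pi(k)}). \tag{4}$$
Consequently, for $u\in C_c(\mathbb R^m;\mathbb R^m)$,
$$\int_{\mathbb R^m}\int\det Du(x;H)\,d\sigma\,dx=\int u^1\otimes\dots\otimes u^m\,d\beta_\sigma . \tag{5}$$

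**Lemma 3.2 (Reflection).** *For $B\in GL(m)$, the law of $RB$, with $R$ Haar distributed on $O(m)$, is balanced.*

*Proof.* Let $b_0=0$ and let $b_1,\dots,b_m$ be the columns of $B$. Up to a constant factor, the term indexed by $\pi$ is
$$\int f(gb_{\pi(1)},\dots,gb_{\pi(m)})\det R\;dx\,dR,$$
an integral over the isometries $g(b)=x+Rb$. Let $r$ be the reflection in the hyperplane through $b_{\pi(1)},\dots,b_{\pi(m)}$. The substitution $g\mapsto g\circ r$ preserves $dx\,dR$ and the arguments of $f$, and reverses the sign of $\det R$. So each term vanishes. ∎

**Proposition 3.3 (Means of minors).** *Let $\sigma$ be balanced, and let $V\in\mathbb R^{N\times m}$ satisfy $V^\top V=I$. Let $y(x)=Fx+u(x)$ with $u$ continuous and periodic. Then*
$$\Big\langle\int\mathbf M\big(Dy(\cdot\,;VB)\big)\,d\sigma(B)\Big\rangle=\mathbf M(FVV^\top).$$

*Proof.* Put $D_Vy=Dy(\cdot\,;VB)V$, so that $Dy(\cdot\,;VB)=(D_Vy)V^\top$. By the Cauchy–Binet formula it suffices to treat the minors of $D_Vy$. Since $D_V(V^\top x)=I$, each of them equals $\pm\det D_Vw$, where $w:\mathbb R^N\to\mathbb R^m$ consists of components of $y$ and of $V^\top x$.

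Each component of $w$ is linear plus periodic. By multilinearity, it is enough to show that $\langle\int\det D_Vw\,d\sigma\rangle=0$ when one component, say $w^1$, is periodic. Use a partition of unity to write $w^1=\sum_{k\in L\mathbb Z^N}\phi(\cdot-k)$ with $\phi\in C_c(\mathbb R^N)$. The other components have periodic increments, so the integral over one period equals
$$\int_{\mathbb R^N}\int\det D_V(\phi,w^2,\dots,w^m)\,d\sigma\,dx .$$
Cutting off $w^2,\dots,w^m$ far from $\operatorname{supp}\phi$ does not change the integrand. By (5), its integral over each affine plane parallel to $V\mathbb R^m$ then vanishes. ∎

**Corollary 3.4 (Cauchy–Born rule).** *Let $\rho$ be isotropic and $\Psi(H,F)=\widehat\Psi(H^\top H,F)$, with $\widehat\Psi$ polyconvex in $F$. Then $\Psi_{\rm hom}=\overline\Psi$.*

*Proof.* Write $H=JB$ with $J^\top J=I$ and $B\in GL(m)$. Let $Q\in O(N)$ and $R\in O(m)$ be independent and Haar distributed. Then $QH$ has the same law as $VRB$, where $V=QJ$. For fixed $V$, the Gram matrix of $VRB$ is $H^\top H$ and its projection is $VV^\top$, whatever $R$ is. Lemma 3.2, Proposition 3.3 and Jensen's inequality give
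$$\Big\langle\int\widehat\Psi\big(H^\top H,FVV^\top+Du(\cdot\,;VRB)\big)\,dR\Big\rangle\ge\widehat\Psi(H^\top H,FVV^\top).$$
Integration in $Q$ and $H$ yields $\Psi_u\ge\overline\Psi$. ∎

## 4. The vanishing-horizon limit

No convexity or symmetry is assumed in this section. We denote the inner integral in (1) by $e_\delta(x)$ and put
$$\omega(t)=\min\{(t/\delta)^p,\kappa/\delta\}.$$
The function $\omega^{1/p}$ is nondecreasing and subadditive.

### 4.1 Interpolation and compactness

**Lemma 4.1 (Interpolation).** *Let $A\Subset A'\subset\Omega$ be open, and let $\delta$ be small in terms of $A$, $A'$ and $\rho$. For every $y$ of finite energy there is a bounded $v\in SBV(A;\mathbb R^d)$, without jumps if $\kappa=\infty$, such that*
$$\int_A\big(|\nabla v|^p+\omega(|y-v|)\big)\,dx+\kappa\,\mathcal H^{N-1}(J_v)\le C\int_{A'}(1+e_\delta)\,dx .$$
*The constant is independent of $\delta,\kappa,A,A'$.*

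*Proof.* By (2), the law of $h_1$ dominates a multiple of Lebesgue measure on a ball $B_{2r}(h_*)$. By (3), for $x$ at distance more than $C\delta$ from $\partial\Omega$,
$$\int_{B_{2r}(h_*)}\omega(|y(x+\delta h)-y(x)|)\,dh\le C(1+e_\delta(x)).$$
For $|\xi|\le r$, compare both $y(x)$ and $y(x+\delta\xi)$ with $y(x+\delta\xi+\delta h)$, and average over $h\in B_r(h_*)$. This gives
$$\omega(|y(x+\delta\xi)-y(x)|)\le C\big(1+e_\delta(x)+e_\delta(x+\delta\xi)\big).$$
Every $\xi\in[0,1]^N$ splits into a bounded number of such steps. Fix $A\Subset A''\Subset A'$ and set
$$a(z)=\sum_{\xi\in\{0,1\}^N}\omega(|y(z+\delta\xi)-y(z)|)+\int_{[0,1]^N}\omega(|y(z+\delta\xi)-y(z)|)\,d\xi .$$
Then $\int_{A''}a\le C\int_{A'}(1+e_\delta)$. Choose a translate $Z$ of $\delta\mathbb Z^N$ with $\delta^N\sum_{z\in Z\cap A''}a(z)\le\int_{A''}a$.

Consider a cube $z+[0,\delta)^N$ meeting $A$, with $z\in Z$. If $a(z)<\kappa/\delta$, let $v$ be the multilinear interpolant of $y$ on it. Then $|\nabla v|^p+\delta^{-p}|v-y(z)|^p\le Ca(z)$, so the cube contributes at most $C\delta^Na(z)$. Otherwise put $v=0$ on it. All jumps lie on faces of cubes of this second kind, and each such cube contributes at most $C\kappa\delta^{N-1}\le C\delta^Na(z)$. ∎

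**Proposition 4.2 (Compactness).** *Let $\delta\to0$ along a sequence, and let $\sup_\delta E_\delta(y_\delta)<\infty$. Suppose that $(y_\delta)$ is tight, that is, $\sup_\delta|\{|y_\delta|>t\}|\to0$ as $t\to\infty$. Then a subsequence converges in measure to some $y\in GSBV^p(\Omega;\mathbb R^d)$. If $\kappa=\infty$, then $y\in W^{1,p}$ and the convergence holds in $L^p_{\rm loc}$.*

*Proof.* Let $A\Subset\Omega$ be connected and Lipschitz, and let $v_\delta$ be given by Lemma 4.1. Then $y_\delta-v_\delta\to0$ in measure on $A$, and in $L^p(A)$ if $\kappa=\infty$. Thus $(v_\delta)$ is tight, with $\int|\nabla v_\delta|^p+\mathcal H^{N-1}(J_{v_\delta})$ bounded. By Ambrosio's theorem [4, Theorem 4.36], such a sequence is precompact in measure, and its limits lie in $GSBV^p(A)$ with corresponding bounds. For $\kappa=\infty$ use the Poincaré and Rellich theorems instead. The bounds do not depend on $A$, so we conclude by exhausting $\Omega$. ∎

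### 4.2 The lower bound

Let $\square=(-\frac12,\frac12)^N$. We write $\partial u$ for the distributional derivative, $\partial^su$ for its singular part, and $\mathcal M$ for the Hardy–Littlewood maximal operator.

**Lemma 4.3 (Affine limits).** *Let $\rho$ be nonsingular. Let $E^j$ be the energy (1) on $\square$ with parameters $\varepsilon_j\to0$ and $\kappa_j\to\infty$ in place of $\delta$ and $\kappa$. If $w_j\to Fx$ in measure, then $\liminf_jE^j(w_j)\ge\Psi_{\rm hom}(F)$.*

*Proof.* We may assume the energies are bounded. Fix $n\in\mathbb N$, $R>0$ and cubes $\square'\Subset\square''\Subset\square$. Constants will not depend on these choices, and $j$ is always taken large.

Let $v_j$ be the interpolants of Lemma 4.1 on $\square''$, and let $\omega_j$ be the corresponding functions $\omega$. Then $v_j\to Fx$ in measure and $\mathcal H^{N-1}(J_{v_j})\to0$. Take $\zeta\in C_c^\infty(\square'';[0,1])$ equal to $1$ on $\square'$, and $\Pi\in C^1_c(\mathbb R^d;\mathbb R^d)$ equal to the identity on the unit ball. Extend
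$$u_j=\zeta\,\Pi(v_j-Fx)$$
periodically. Since $\Pi(v_j-Fx)\to0$ in $L^p$, we have $\|\nabla u_j\|_{L^p(\square)}\le C$. Also $|\partial^su_j|(\square)\to0$.

The function $k_j=\mathcal M|\nabla u_j|+\omega_j(|w_j-v_j|)^{1/p}$ on $\square'$ satisfies
$$\sum_{i=1}^n2^{ip}|\{k_j>2^i\}|\le C\int_{\square'}k_j^p\le C.$$
Choose $\lambda_j\in\{2,4,\dots,2^n\}$ with $\lambda_j^p|\{k_j>\lambda_j\}|\le C/n$. Let $S_j$ be the set of Lebesgue points of $u_j$ in $\square'$ at which
$$k_j\le\lambda_j,\qquad \mathcal M|\partial^su_j|\le1,\qquad |v_j-Fx|\le1 .$$
The weak maximal inequality gives
$$\lambda_j^p|\square\setminus S_j|\le C/n+2^{np}\big(|\square\setminus\square'|+o(1)\big). \tag{6}$$

At Lebesgue points of a $BV_{\rm loc}$ function one has $|u(x)-u(x')|\le C|x-x'|\big(\mathcal M|\partial u|(x)+\mathcal M|\partial u|(x')\big)$. So the restriction of $u_j$ to $S_j+\mathbb Z^N$ is $C\lambda_j$-Lipschitz. Its componentwise McShane extension $\ell_j$ is periodic.

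Define a periodic map $\tilde u_j$ by $\tilde u_j=w_j-Fx$ on $S_j$ and $\tilde u_j=\ell_j$ on $\square\setminus S_j$. Since $\kappa_j/\varepsilon_j>2^{np}$, we have $|w_j-v_j|\le\lambda_j\varepsilon_j$ on $S_j$. Therefore $|\tilde u_j-\ell_j|\le\lambda_j\varepsilon_j$ everywhere, and
$$\Psi\big(H,FP_H+D\tilde u_j(x;\varepsilon_jH)\big)\le C\lambda_j^p(1+|H^\dagger|^p). \tag{7}$$

Suppose that all the points $x+\varepsilon_jh_i$ lie in $S_j$ and that $|H^\dagger|\le R$. Then the left side of (7) equals $\Psi(H,Dw_j(x;\varepsilon_jH))$ and lies below the cap $\kappa_j/\varepsilon_j$. For each $H$, the set of $x\in\square$ with a vertex outside $S_j$ has measure at most $(m+1)|\square\setminus S_j|$. Testing the cell formula with $\varepsilon_j^{-1}\tilde u_j(\varepsilon_j\,\cdot)$ gives
$$\Psi_{\rm hom}(F)\le E^j(w_j)+C\lambda_j^p|\square\setminus S_j|+C2^{np}\int_{\{|H^\dagger|>R\}}(1+|H^\dagger|^p)\,d\rho .$$
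Use (6), and let $j\to\infty$, $R\to\infty$, $\square'\uparrow\square$ and $n\to\infty$, in this order. ∎

**Proposition 4.4 (Lower bound).** *If $\rho$ is nonsingular and $y_\delta\to y$ in measure, then $\liminf E_\delta(y_\delta)\ge\mathcal G_{\Psi_{\rm hom}}(y)$.*

*Proof.* We may assume that the energies converge to a finite limit and that $e_\delta\mathcal L^N\overset{*}{\rightharpoonup}\mu$ in $\Omega$. By Proposition 4.2, $y$ lies in the domain of $\mathcal G_{\Psi_{\rm hom}}$. We bound two mutually singular parts of $\mu$.

*Bulk part.* At almost every $x_0$, the map $y$ is approximately differentiable and $r^{-N}\mu(x_0+r\overline\square)\to\frac{d\mu}{dx}(x_0)$. By a diagonal argument, choose $r_j\to0$ and $\delta_j$ with $\varepsilon_j=\delta_j/r_j\to0$ such that
$$w_j(x)=\frac{y_{\delta_j}(x_0+r_jx)-y(x_0)}{r_j}\to\nabla y(x_0)x\ \text{ in measure},\qquad \limsup_j r_j^{-N}\int_{x_0+r_j\square}e_{\delta_j}\le\frac{d\mu}{dx}(x_0).$$
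The rescaled energy has parameter $\kappa_j=\kappa/r_j$. Lemma 4.3 gives $\frac{d\mu}{dx}(x_0)\ge\Psi_{\rm hom}(\nabla y(x_0))$.

*Surface part, for $\kappa<\infty$.* Fix $\theta\in C_c^1(\mathbb R^d;[0,1])$ and a unit vector $\nu$. Choose measurably indices $i(H),k(H)$ maximizing $(h_i-h_k)\cdot\nu$, and put $b_\nu=\int(h_i-h_k)\,d\rho$. Then $b_\nu\cdot\nu=\varphi(\nu)$ and $|b_\nu|\le C$. By (3),
$$\frac\kappa\delta\big[\theta(y_\delta(x+\delta h_i))-\theta(y_\delta(x+\delta h_k))\big]\le\min\Big\{\frac\kappa\delta,\,C_\theta|Dy_\delta H|\Big\}\le\min\Big\{\frac\kappa\delta,\,\Psi(H,Dy_\delta)\Big\}+C_\theta',$$
where $Dy_\delta=Dy_\delta(x;\delta H)$. Multiply by a nonnegative test function, integrate, and move the differences onto the test function. In the limit,
$$\kappa\,b_\nu\cdot\partial(\theta\circ y)\le\mu+C_\theta''\mathcal L^N .$$
So the density of $\mu$ with respect to $\mathcal H^{N-1}\llcorner J_y$ is at least $\kappa\,(\theta(y^+)-\theta(y^-))\,b_\nu\cdot\nu_y$. The supremum over countable dense sets of $\theta$ and $\nu$ is at least $\kappa\varphi(\nu_y)$. ∎

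### 4.3 The upper bound

**Proposition 4.5 (Upper bound).** *For every kernel, $\Gamma\text{-}\limsup E_\delta\le\mathcal G_{\Psi_{\rm hom}}$.*

*Proof.* The left side is lower semicontinuous, and $\int\Psi_{\rm hom}(\nabla y)$ is upper semicontinuous under strong $L^p$ convergence of gradients. We may therefore argue by density.

Let $\kappa<\infty$. By smooth truncation we may assume that $y$ is bounded. Extend it by reflection to a ball $B\supset\overline\Omega$, so that $\mathcal H^{N-1}(J_y\cap\partial\Omega)=0$. The Cortesani–Toader theorem [11, Theorem 3.1] provides finite unions $\Sigma_n$ of closed $(N-1)$-simplices and maps $y_n\in W^{2,\infty}(B\setminus\Sigma_n)$ such that $y_n\to y$ in $L^1$, $\nabla y_n\to\nabla y$ in $L^p$, and
$$\limsup_n\int_{\Sigma_n\cap\overline\Omega}\varphi\,d\mathcal H^{N-1}\le\int_{J_y\cap\overline\Omega}\varphi\,d\mathcal H^{N-1}.$$
It thus suffices to treat one such pair $(y,\Sigma)$, with the surface term taken over $\Sigma\cap\overline\Omega$. For $\kappa=\infty$ we take $y$ smooth and $\Sigma=\emptyset$.

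Let $u_1,\dots,u_n$ be smooth and periodic, and let $\zeta_i\in C_c^\infty(\Omega;[0,1])$ have disjoint supports. Put
$$y_\delta(x)=y(x)+\delta\sum_i\zeta_i(x)\,u_i(x/\delta).$$

Let $K$ be a compact subset of a hyperplane with normal $\nu$. The points $x$ for which $x+\delta\operatorname{conv}\{h_i\}$ meets $K$ lie in a cylinder of height $\delta\max_{i,k}(h_i-h_k)\cdot\nu$ over the $C\delta$-neighbourhood of $K$ in that hyperplane. Hence the simplices meeting $\Sigma$ contribute at most $\kappa\int_{\Sigma\cap\overline\Omega}\varphi\,d\mathcal H^{N-1}+o(1)$.

For all other simplices,
$$\Big|Dy_\delta(x;\delta H)-\nabla y(x)P_H-\sum_i\zeta_i(x)Du_i(x/\delta;H)\Big|\le C\delta|H||H^\dagger| .$$
Periodic averaging for fixed $H$, followed by dominated convergence in $H$, bounds their contribution by $\int_\Omega\Psi_{\sum_i\zeta_i(x)u_i}(\nabla y(x))\,dx+o(1)$.

Let the $\zeta_i$ converge to the indicator functions of a suitable measurable partition. The bulk term becomes $\int_\Omega\min_{i\le n}\Psi_{u_i}(\nabla y)\,dx$. By Lindelöf's theorem, $\Psi_{\rm hom}$ is the infimum of countably many of the continuous functions $\Psi_u$. Letting $n\to\infty$ completes the proof. ∎

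Propositions 4.4 and 4.5 together give the following result.

**Theorem 4.6 (Localization).** *For every $1\le m\le N$, every nonsingular kernel, every density satisfying (3) and every $\kappa\in(0,\infty]$, the energies $E_\delta$ Γ-converge to $\mathcal G_{\Psi_{\rm hom}}$.*

## 5. Recovery of polyconvex elasticity

### 5.1 Isotropic kernels

**Theorem 5.1 (Convergence to hyperelasticity and Griffith fracture).** *Let $\rho$ be any isotropic kernel. Let $\Psi(H,F)=\widehat\Psi(H^\top H,F)$ satisfy (3) and be polyconvex in $F$. Then $E_\delta$ Γ-converges to $\mathcal G_{\overline\Psi}$ for every $\kappa\in(0,\infty]$, and $\varphi$ is constant on the unit sphere.*

*In particular, if $m=N$, $\rho$ has mass one and $\Psi=W$ is polyconvex, the limit is*
$$\int_\Omega W(\nabla y)\,dx+G_c\,\mathcal H^{N-1}(J_y),\qquad G_c=\kappa\,\varphi(e_1),$$
*on $GSBV^p$ for finite $\kappa$. For $\kappa=\infty$ it is $\int_\Omega W(\nabla y)\,dx$ on $W^{1,p}$.*

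*Proof.* The upper bound follows from Proposition 4.5 and $\Psi_{\rm hom}\le\overline\Psi$. For large $R$, the restriction $\rho_R$ of $\rho$ to $\{|H^\dagger|\le R\}$ is an isotropic nonsingular kernel, and its energy is at most $E_\delta$. Proposition 4.4 and Corollary 3.4 give the lower bound with $\overline\Psi$ and $\varphi$ computed from $\rho_R$. Now let $R\to\infty$ by monotone convergence. ∎

The inequality in Corollary 3.4 can be applied separately to each face of the simplex. The theorem therefore also covers additive CPD densities satisfying (3) whose terms are convex nondecreasing functions of the deformed lengths and areas, and a convex function of the signed volume ratio.

**Corollary 5.2 (Convergence of minimizers).** *In Theorem 5.1 let $\kappa=\infty$. Impose $y=y_D$ on a set $\Omega_D\subset\Omega$ of positive measure, where $y_D\in W^{1,p}$. Then the constrained infima of $E_\delta$ converge to the constrained minimum of $\mathcal G_{\overline\Psi}$. Almost minimizers converge in $L^p_{\rm loc}$, along subsequences, to minimizers.*

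*Proof.* Extend $y\in W^{1,p}$ to $\mathbb R^N$. For each $H$ we have $Dy(\cdot\,;\delta H)\to\nabla y\,P_H$ in $L^p$, with norm at most $C|H||H^\dagger|\|\nabla y\|_p$. Hence $E_\delta(y)\to\mathcal G_{\overline\Psi}(y)$, so constant sequences are recovery sequences that respect the constraint. For constrained sequences of bounded energy, Lemma 4.1 and Poincaré's inequality give bounds in $L^p_{\rm loc}$, and hence tightness. Apply Proposition 4.2 and the lower bound. ∎

We next allow infinite values, such as $W=+\infty$ for $\det F\le0$, or incompressibility.

**Corollary 5.3 (Determinant constraints).** *Let $m=N=d$ and $p\ge N$, and let $\rho$ be an isotropic kernel of mass one. Let $W=g\circ\mathbf M\ge c|F|^p-C$, where $g$ is proper, convex and lower semicontinuous with values in $[0,\infty]$. Put*
$$W_k(F)=\max\Big\{\inf_\xi\big(g(\xi)+k|\xi-\mathbf M(F)|\big),\ c|F|^p-C\Big\}.$$
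*If $k(\delta)\to\infty$ sufficiently slowly, the energies with densities $W_{k(\delta)}$ Γ-converge to $\mathcal G_W$. The lower bound holds for every $k(\delta)\to\infty$, and also for the density $W$ itself.*

*Proof.* The $W_k$ are polyconvex, have $p$-growth, and increase to $W$. Theorem 5.1 and monotonicity give the lower bound.

Metrize convergence in measure. Choose maps $y^i$ such that the pairs $(y^i,\mathcal G_W(y^i))$ are dense in the finite part of the graph of $\mathcal G_W$. By Theorem 5.1 there are $\delta_k\downarrow0$ with the following property: for $\delta<\delta_k$ and $i\le k$, some map within $1/k$ of $y^i$ has nonlocal $W_k$-energy at most $\mathcal G_W(y^i)+1/k$. If $\delta<\delta_{k(\delta)}$, the upper bound holds at each $y^i$. It extends to all $y$ by lower semicontinuity of the Γ-limsup. ∎

### 5.2 Necessary conditions on the kernel and on the interaction order

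**Theorem 5.4 (Characterization of consistent kernels).** *Let $m=N=d$ and $p\ge N$, and let $\rho$ be a nonsingular kernel of mass one. The following are equivalent.*

1. *$\rho$ is balanced.*
2. *$E_\delta$ Γ-converges to $\mathcal G_W$ for every polyconvex $\Psi=W$.*
3. *The same holds for all densities $W=\varepsilon|F|^p+h(\det F)$ with $\varepsilon>0$ and $h\ge0$ convex and Lipschitz.*

*Proof.* Since $p\ge N$, the function $|\det H|^{-1}$ is integrable. By Theorem 4.6, convergence to $\mathcal G_W$ means $W_{\rm hom}=W$. So 1 implies 2 by Proposition 3.3 and Jensen's inequality, and clearly 2 implies 3.

Assume 3 and fix a smooth periodic $u$. Apply $W_u(I)\ge W(I)$ with $h(t)=\max\{A\pm t,0\}$. Let $\varepsilon\to0$, subtract $A$, and let $A\to\infty$. The two signs give
$$\Big\langle\int\det(I+Du)\,d\rho\Big\rangle=1 .$$
Replace $u$ by $tu$ and take the coefficient of $t^N$, to get $\langle\int\det Du\,d\rho\rangle=0$. Large periods show that (5) vanishes for all $u\in C_c^\infty$. Tensor products of test functions determine a Radon measure, so $\beta_\rho=0$. ∎

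Invariance under proper rotations alone is not sufficient. Take a tetrahedron with six different edge lengths, and a kernel concentrated near its $SO(3)$-orbit. The 24 terms of $\beta_\rho$ are then nonzero and live on disjoint sets, so $\rho$ is not balanced.

The next result extends the phenomenon found for bonds in [23] to every $m<N$.

**Proposition 5.5 (Lower-dimensional simplices).** *Let $m<N=d$, let $\rho$ be nonsingular, and suppose that $\Psi(H,QF)=\Psi(H,F)$ for all $Q\in SO(N)$. Then*
$$\Psi_{\rm hom}(F)\le\Psi_{\rm hom}(I)\qquad\text{whenever }F^\top F\le I .$$

*Proof.* Every matrix $FP_H+Du$ has rank less than $N$, so left multiplication by some reflection fixes it. On such matrices $\Psi$ is therefore invariant under all of $O(N)$. Replacing $u$ by $Qu$ gives $\Psi_{\rm hom}(QF)=\Psi_{\rm hom}(F)$ for $Q\in O(N)$.

A Γ-limit is lower semicontinuous, so simple laminates show that $\Psi_{\rm hom}$ is rank-one convex. For any orthonormal basis $(e_i)$, the function $s\mapsto\Psi_{\rm hom}(\sum_is_ie_i\otimes e_i)$ is thus separately convex. It equals $\Psi_{\rm hom}(I)$ on $\{\pm1\}^N$, and so is at most that value on $[-1,1]^N$. Polar decomposition finishes the proof. ∎

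## 6. Densities that are not polyconvex

In this section $m=N$, $\rho$ has mass one, and $\Psi=W$. The quasiconvex envelope is given by [13, Theorem 6.9]
$$W^{\rm qc}(F)=\inf_{u\in C_c^\infty(\square;\mathbb R^d)}\int_\square W(F+\nabla u)\,dx .$$

### 6.1 Kernels that come from triangulations

**Theorem 6.1 (Recovery of the quasiconvex envelope).** *Suppose that one of the following holds.*

1. *The law of $A=[h_1-h_0,\dots,h_N-h_{N-1}]$ is invariant under permutations of the columns.*
2. *$N=2$ and $\rho$ is invariant under $H\mapsto-H$, as every isotropic kernel is.*

*Then $E_\delta$ Γ-converges to $\mathcal G_{W^{\rm qc}}$.*

*Proof.* Extend $u\in C_c^\infty(\square;\mathbb R^d)$ periodically, and test the cell formula with $Lu(\cdot/L)$ as $L\to\infty$. This gives $W_{\rm hom}\le W^{\rm qc}$, and hence the upper bound.

Fix $A$. Let $H_\pi$ have as columns the partial sums of the columns of $A$, taken in the order $\pi$. The $N!$ simplices with these edge matrices, translated by $A\mathbb Z^N$, form the Freudenthal triangulation of $\mathbb R^N$.

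For smooth periodic $u$, let $\hat u_x$ be the piecewise affine interpolant of $u(x+\cdot)$ on this triangulation. It is bounded and Lipschitz, uniformly in $x$. Cutting it off near the boundary of $nA[0,1]^N$ shows that the mean of $W(F+\nabla\hat u_x)$ over this set is at least $W^{\rm qc}(F)-C/n$. Averaging in $x$ and letting $n\to\infty$ gives
$$\frac1{N!}\sum_\pi\big\langle W(F+Du(\cdot\,;H_\pi))\big\rangle\ge W^{\rm qc}(F).$$
For $N=2$, the two triangles are translates of those given by $H$ and $-H$.

In either case, the restriction of $\rho$ to $\{|A^{-1}|\le R\}$ keeps the assumed symmetry and is nonsingular. Its cell density is therefore at least $\rho(\{|A^{-1}|\le R\})\,W^{\rm qc}$. Apply Proposition 4.4 and let $R\to\infty$. ∎

### 6.2 Failure for isotropic kernels in three dimensions

Call a nondegenerate tetrahedron *irrational* if edges of equal length carry equal dihedral angles, and no dihedral angle lies in $\pi\mathbb Q$. Almost every tetrahedron is irrational. So is the regular one, whose dihedral angle is $\arccos\frac13$.

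**Theorem 6.2 (Quasiconvexity is not sufficient).** *Let $N=3$ and $p>3$. Let $T_0$ be an irrational tetrahedron, and let $\mathcal O$ be the set of edge matrices of tetrahedra congruent to it. There are an integer $d$, a quasiconvex $W:\mathbb R^{d\times3}\to[0,\infty)$ of $p$-growth, and an $O(3)$-invariant neighbourhood $\mathcal U\Subset GL(3)$ of $\mathcal O$, such that*
$$W_{\rm hom}(0)<W(0)$$
*for every kernel of mass one supported in $\mathcal U$. This includes isotropic kernels with smooth densities.*

The proof rests on a Liouville theorem for generalized tilings. The obstruction is the irrationality of the dihedral angles, as in Dehn's solution of Hilbert's third problem.

By scaling, assume $\operatorname{diam}T_0\le1$. Let $X=\mathbb R^3/20\mathbb Z^3$. Let $\mathcal T$ be the compact set of positively oriented quadruples $T=(x_0,\dots,x_3)$ in $X$ that form a tetrahedron congruent to $T_0$. Measures on $\mathcal T$ are always taken invariant under even permutations of the vertices. For a bounded Borel function $\phi$ on $X$, let
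$$D\phi(T)=\sum_i\phi(x_i)\,q_i(T)$$
be the gradient of its affine interpolant. Here the $q_i$ are the gradients of the barycentric coordinates.

For a finite measure $\Lambda$ on $\mathcal T$, let $\Lambda'$ be the law of $(x_0,x_1,x_2)$, and let $\tau$ exchange the first two entries. Formula (4) gives
$$\int\det(D\phi_1,D\phi_2,D\phi_3)\,d\Lambda=\frac2{|T_0|}\int\phi_1\otimes\phi_2\otimes\phi_3\;d(\tau_\#\Lambda'-\Lambda'). \tag{8}$$

A *generalized tiling* is a weakly measurable family $(\lambda_z)_{z\in\mathbb R^3}$ of probability measures on $\mathcal T$ with the following two properties, where $G_z(\phi)=\int D\phi\,d\lambda_z$.

- **(T1)** For each bounded Borel $\phi$ there is a Lipschitz function $g^\phi$ with $g^\phi(0)=0$ and $\nabla g^\phi(z)=G_z(\phi)$ almost everywhere.
- **(T2)** For almost every $z$ and all bounded Borel $\phi_1,\phi_2,\phi_3$,
$$\int D\phi_1\times D\phi_2\,d\lambda_z=G_z(\phi_1)\times G_z(\phi_2),$$
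$$\int\det(D\phi_1,D\phi_2,D\phi_3)\,d\lambda_z=\det\big(G_z(\phi_1),G_z(\phi_2),G_z(\phi_3)\big).$$

Cover $X$ by finitely many balls $B_1(o_j)$. Fix smooth maps $\chi_j:X\to\mathbb R^3$ equal to $x-o_j$ on $B_3(o_j)$, and put $\chi=(\chi_j)_j$. The maps $g^{\chi_j}$ and $g^\chi$ are defined componentwise.

**Lemma 6.3 (Liouville theorem).** *If a generalized tiling satisfies $|g^\chi(z)|\le|z|/2$ for $|z|\ge1$, then $G_z=0$ for almost every $z$.*

*Proof.* **Step 1: no edge carries mass.** Fix distinct $a,b\in X$. We show that, for almost every $z$, the tetrahedra with both $a$ and $b$ as vertices form a $\lambda_z$-null set.

Choose $j$ with $a\in B_1(o_j)$. Put $B'=B_2(o_j)$ and $\Theta(z)=z-g^{\chi_j}(z)$. If $\phi$ is supported in $B'$, then $D\chi_j(T)=I$ whenever $D\phi(T)\ne0$. By (T2),
$$\nabla g^\phi\times\nabla\Theta^k=0\qquad(k=1,2,3).$$
The growth hypothesis makes $\Theta$ proper. So for $0\le\eta\in C_c^\infty(\mathbb R^3)$, the Lipschitz function $\zeta=\eta\circ\Theta$ has compact support, and $\nabla\zeta\times\nabla g^\phi=0$. For $\phi_1,\phi_2,\phi_3$ supported in $B'$, integration by parts gives
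$$\int\zeta\det(\nabla g^{\phi_1},\nabla g^{\phi_2},\nabla g^{\phi_3})\,dz=-\int g^{\phi_1}\det(\nabla\zeta,\nabla g^{\phi_2},\nabla g^{\phi_3})\,dz=0 .$$
By (T2) and (8), the finite measure $\Lambda=\int\zeta(z)\lambda_z\,dz$ satisfies $\Lambda'=\tau_\#\Lambda'$ on $(B')^3$. The even permutation $(01)(23)$ shows that $\tau_\#\Lambda'$ is the law of $(x_0,x_1,x_3)$. Hence, under $\Lambda\llcorner\{x_0=a\}$, the pairs $(x_1,x_2)$ and $(x_1,x_3)$ have the same law.

Let $n(x_1,x)$ be the unit vector normal to the line through $a$ and $x_1$ that points towards $x$. Then $n(x_1,x_3)=R_{x_1}n(x_1,x_2)$, where $R_{x_1}$ is the rotation about $x_1-a$ through the dihedral angle belonging to the length $|x_1-a|$. The law of $(x_1,n(x_1,x_2))$ is therefore invariant under the bijection $(x_1,n)\mapsto(x_1,R_{x_1}n)$.

By irrationality, the iterates of the set $\{n=n(x_1,b)\}$ are pairwise disjoint. Since the measure is finite, this set is null. Thus $\Lambda(\{x_0=a,\ x_2=b\})=0$. Even permutations act transitively on ordered pairs of vertices, and $\zeta$ can be made equal to $1$ on any given ball. This proves the claim.

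**Step 2: diffuse vertices give parallel gradients.** Fix a ball $B\subset\mathbb R^3$. Let $\mu_z$ be the law of a vertex under $\lambda_z$, and let $\mu=\int_B\mu_z\,dz$. Let $Y$ be the countable set of atoms of $\mu$. We show that
$$G_z(\phi)\times G_z(\phi')=0\quad\text{for almost every }z\in B \tag{9}$$
whenever $\phi$ and $\phi'$ both vanish on $Y$.

Fix $\psi\in C_c^\infty(B;\mathbb R^3)$. By (T2) there is a finite signed measure $\gamma$ on $X^2$ with
$$\int\psi\cdot(\nabla g^\phi\times\nabla g^{\phi'})\,dz=\int\phi\otimes\phi'\,d\gamma$$
for all bounded Borel $\phi,\phi'$. Since $q_i\times q_i=0$, it is concentrated on pairs whose distance is an edge length of $T_0$.

The left side equals $\int(g^\phi-\bar g)\operatorname{curl}\psi\cdot\nabla g^{\phi'}dz$, where $\bar g$ is the mean of $g^\phi$ on $B$. We have $|\nabla g^\phi(z)|\le C\int|\phi|\,d\mu_z$, together with the potential estimate
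$$|g^\phi(z)-\bar g|\le C\int_B|z-z'|^{-2}|\nabla g^\phi(z')|\,dz' .$$
Applying these bounds to indicator functions gives, first on rectangles and then on all Borel sets,
$$|\gamma|\le C\int_B\int_B|z-z'|^{-2}\,\mu_{z'}\otimes\mu_z\;dz\,dz' .$$
A $\mu\otimes\mu$-null set is $\mu_{z'}\otimes\mu_z$-null for almost every $(z,z')$. Hence $\gamma\ll\mu\otimes\mu$.

Let $\mu_0=\mu\llcorner(X\setminus Y)$, and let $S(x)$ be the sphere about $x$ of a fixed radius at most $1$. Three such spheres with distinct centres share at most two points, a fact familiar from the unit distance problem [15]. Since $\mu_0$ has no atoms,
$$\int\mu_0(S(x))^3\,d\mu_0(x)=\int\mu_0\big(S(x_1)\cap S(x_2)\cap S(x_3)\big)\,d\mu_0^{\otimes3}=0 .$$
So $\mu_0\otimes\mu_0$ gives no mass to pairs at any of the edge lengths. It follows that $\gamma$ vanishes on $(X\setminus Y)^2$, which proves (9).

**Step 3: conclusion.** By Step 1, for almost every $z$, $\lambda_z$-almost every tetrahedron has at most one vertex in $Y$. By (T2), identity (9) therefore also holds when $\phi$ and $\phi'$ both vanish outside $Y$.

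Split each of three functions into its parts on $Y$ and on $X\setminus Y$. Every term in the expansion of the determinant has two factors of the same kind, so
$$\det\big(G_z(\phi_1),G_z(\phi_2),G_z(\phi_3)\big)=0\quad\text{almost everywhere in }B .$$
Use a countable dense subset of $C(X)$, together with (T2) and (8). This gives $\lambda_z'=\tau_\#\lambda_z'$ for almost every $z\in B$. Finally, the divergence theorem on each tetrahedron gives
$$G_z(\phi)=-\frac2{3|T_0|}\int\big(\phi(x_0)+\phi(x_1)+\phi(x_2)\big)\,(x_1-x_0)\times(x_2-x_0)\,d\lambda_z' .$$
The integrand is odd under $\tau$, so $G_z=0$. ∎

*Proof of Theorem 6.2.* Choose smooth functions $\phi_1,\phi_2,\dots$, dense in $C(X)$, whose first $d_0$ members are the components of $\chi$. For $d\ge d_0$ put
$$\Phi_d=(\phi_1,\dots,\phi_d),\qquad K_d=D\Phi_d(\mathcal T),\qquad W_d=\big(\operatorname{dist}^p(\cdot,K_d)\big)^{\rm qc}.$$
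The set $K_d$ is compact. So $W_d$ is continuous and quasiconvex, has $p$-growth, and vanishes on $K_d$.

It suffices to find $d$ with $W_d(0)>0$. Indeed, by continuity we then have $W_d(D\Phi_d(x;H))\le W_d(0)/2$ for all $x$ and all $H$ near $\mathcal O$. The test function $u=\Phi_d$ in the cell formula gives the theorem.

Suppose instead that $W_d(0)=0$ for every $d$. There are then smooth periodic maps $v_d$ for which $f_d=\operatorname{dist}(\nabla v_d,K_d)$ has $\langle f_d^p\rangle$ as small as we wish. By the weak maximal inequality and a translation, we can arrange that
$$v_d(0)=0,\qquad \int_{B_r}f_d^p\,dz\le\frac{|B_r|}{d}\quad\text{for all }r>0 . \tag{10}$$

Let $w_d$ consist of the first $d_0$ components of $v_d$, and put $s(r)=r^{-1}\max_{\overline B_r}|w_d|$. Every $T\in\mathcal T$ has $D\chi_j(T)=I$ for some $j$, and $f_d(0)\le d^{-1/p}$. Thus $s(0+)>\frac12$ for large $d$, while $s(r)\to0$ as $r\to\infty$. Replace $v_d$ by $r^{-1}v_d(r\,\cdot)$, where $r$ is the largest solution of $s(r)=\frac12$. This preserves (10) and gives
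$$\max_{\overline B_1}|w_d|=\tfrac12,\qquad |w_d(z)|\le\tfrac12|z|\quad\text{for }|z|\ge1 . \tag{11}$$

Choose measurable maps $T_d:\mathbb R^3\to\mathcal T$ with $|\nabla v_d-D\Phi_d(T_d)|=f_d$. A subsequence generates a Young measure $(\lambda_z)$. We symmetrize it under even permutations, which leave every $D\phi$ unchanged.

For each fixed $i$, (10) gives $\nabla v_d^i-D\phi_i(T_d)\to0$ in $L^p_{\rm loc}$. So $v_d^i$ converges weakly in $W^{1,p}_{\rm loc}$ to a function with gradient $G_z(\phi_i)$. Since $p>3$, the convergence is locally uniform, and minors converge weakly. This proves (T1) and (T2) for the functions $\phi_i$.

For fixed $z$, (T2) consists of identities between finite measures on $X^2$ and $X^3$, so it extends to all bounded Borel functions. Property (T1) extends as well, because being curl-free is preserved under bounded pointwise convergence. Hence $(\lambda_z)$ is a generalized tiling, and $g^\chi$ satisfies (11). Lemma 6.3 gives $g^\chi=0$, contradicting $\max_{\overline B_1}|g^\chi|=\frac12$. ∎

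## 7. Concluding remarks and open questions

Full-dimensional simplices with an isotropic kernel reproduce any polyconvex material of $p$-growth, together with any prescribed toughness. Frame-indifferent models with fewer neighbours and a nonsingular kernel cannot resist compression. Outside the polyconvex class, the limit depends on the geometry of the simplices, and the kernels of Theorem 6.1 always give the classical relaxed energy.

Three questions are not settled here.

1. The proof of Theorem 6.2 gives no bound on $d$. We do not know whether the failure occurs for $d=3$.
2. Corollary 5.3 uses a slow truncation with no explicit rate. For untruncated densities with determinant blow-up, we prove only the lower bound.
3. We have no counterpart of Theorem 5.4 that characterizes the kernels recovering every quasiconvex density.

## References

1. R. Alicandro, N. Ansini, A. Braides, A. Piatnitski, A. Tribuzio, *A variational theory of convolution-type functionals*, arXiv:2007.03993.
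2. S. Almi, E. Davoli, A. Kubin, E. Tasso, *On De Giorgi's conjecture of nonlocal approximations for free-discontinuity problems: the symmetric gradient case*, arXiv:2410.23908.
3. L. Ambrosio, *On the lower semicontinuity of quasiconvex integrals in $SBV(\Omega,\mathbb R^k)$*, Nonlinear Anal. 23 (1994).
4. L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford, 2000.
5. J. M. Ball, *Convexity conditions and existence theorems in nonlinear elasticity*, Arch. Ration. Mech. Anal. 63 (1976/77).
6. J. C. Bellido, J. Cueto, C. Mora-Corral, *Bond-based peridynamics does not converge to hyperelasticity as the horizon goes to zero*, J. Elasticity 141 (2020).
7. J. C. Bellido, C. Mora-Corral, P. Pedregal, *Hyperelasticity as a Γ-limit of peridynamics when the horizon goes to zero*, Calc. Var. 54 (2015).
8. J. Braun, B. Schmidt, *On the passage from atomistic systems to nonlinear elasticity theory*, arXiv:1107.4155.
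9. G. C. Brusca, D. Donati, S. Scalabrino, C. Trifone, E. Voglino, *Γ-convergence of convolution-type functionals for free discontinuity problems*, arXiv:2603.24192.
10. S. Conti, G. Dolzmann, B. Kirchheim, S. Müller, *Sufficient conditions for the validity of the Cauchy–Born rule close to SO(n)*, J. Eur. Math. Soc. 8 (2006).
11. G. Cortesani, R. Toader, *A density result in SBV with respect to non-isotropic energies*, Nonlinear Anal. 38 (1999).
12. J. Cueto, C. Kreisbeck, H. Schönberger, *Γ-convergence involving nonlocal gradients with varying horizon: recovery of local and fractional models*, Nonlinear Anal. Real World Appl. (2025).
13. B. Dacorogna, *Direct Methods in the Calculus of Variations*, 2nd ed., Springer, 2008.
14. G. Dal Maso, G. A. Francfort, R. Toader, *Quasistatic crack growth in nonlinear elasticity*, Arch. Ration. Mech. Anal. 176 (2005).
15. P. Erdős, *On sets of distances of n points in Euclidean space*, Publ. Math. Inst. Hungar. Acad. Sci. 5 (1960).
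16. A. Evgrafov, P. Pedregal, *From continuum-kinematics-inspired peridynamics to simplicial hyperelasticity*, arXiv:2611.06242.
17. M. Focardi, M. S. Gelli, *Approximation results by difference schemes of fracture energies: the vectorial case*, NoDEA 10 (2003).
18. I. Fonseca, S. Müller, *Quasi-convex integrands and lower semicontinuity in $L^1$*, SIAM J. Math. Anal. 23 (1992).
19. G. Friesecke, F. Theil, *Validity and failure of the Cauchy–Born hypothesis in a two-dimensional mass-spring lattice*, J. Nonlinear Sci. 12 (2002).
20. M. Gobbino, *Finite difference approximation of the Mumford–Shah functional*, Comm. Pure Appl. Math. 51 (1998).
21. A. Javili, A. T. McBride, P. Steinmann, *Continuum-kinematics-inspired peridynamics. Mechanical problems*, J. Mech. Phys. Solids 131 (2019).
22. R. Lipton, *Dynamic brittle fracture as a small horizon limit of peridynamics*, J. Elasticity 117 (2014).
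23. T. Mengesha, J. M. Scott, *Linearization and localization of nonconvex functionals motivated by nonlinear peridynamic models*, arXiv:2306.15446.
24. P. Pedregal, *On a special class of non-local variational problems*, Rev. Mat. Complut. 37 (2024).
25. S. A. Silling, *Reformulation of elasticity theory for discontinuities and long-range forces*, J. Mech. Phys. Solids 48 (2000).
26. W. P. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes, 1978–1980.
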